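# The Daugavet property for vector-valued Lipschitz maps on arbitrary metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for $\mathrm{Lip}_0(M,X)$ and $\mathcal F(M)\widehat\otimes_\pi X$ to have the Daugavet property, for every complete metric space $M$ and every Banach space $X$. We determine in purely metric terms the spaces $M$ for which the property is always inherited from $X$. For length spaces, we strengthen the known conclusions to the $\omega$-perfect Daugavet property of $\mathrm{Lip}_0(M,X)$ and the operator Daugavet property of $\mathcal F(M)\widehat\otimes_\pi X$.

## 1. Introduction

Banach spaces are real and nonzero, and $M$ is a complete pointed metric space with at least two points. A Banach space has the *Daugavet property* (DP) if $\|I+T\|=1+\|T\|$ for every rank-one operator $T$ on it. We use the identifications
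$$\mathrm{Lip}_0(M,X)=L(\mathcal F(M),X),\qquad (\mathcal F(M)\widehat\otimes_\pi X)^*=\mathrm{Lip}_0(M,X^*).$$
The *molecule* $m_{xy}=(\delta_x-\delta_y)/d(x,y)$ is said to have *length* $d(x,y)$.

### Previous results

The spaces $\mathrm{Lip}_0(M)$ and $\mathcal F(M)$ have the DP exactly when $M$ is a length space [IKW, GPR]. For geodesic $M$ and arbitrary $X$, Rueda Zoca [RZ] proved the DP of $\mathrm{Lip}_0(M,X)$ when $M$ has the contraction-extension property. He proved the DP of $\mathcal F(M)\widehat\otimes_\pi X$ under the finite version of that hypothesis. The strongest later results known to me are these.

* Medina and Rueda Zoca [MR]: if $M$ is a length space, both spaces have the DP for every $X$.
* Avilés, Langemets, Martín and Rueda Zoca [ALMR, Theorem 10.1]: if $M$ is a length space, the scalar space $\mathrm{Lip}_0(M)$ has the $\omega$-perfect DP, which is spelled out in Theorem C(a).

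For a given $X$ the length hypothesis is not necessary, since both spaces equal $X$ when $M$ has two points. We remove this hypothesis, and we obtain stronger conclusions when it holds.

### New results

Call a pair of distinct points $(p,q)$ a **gap** if there is $c>0$ such that
$$d(p,x)+d(x,q)\ge d(p,q)+c\min\{d(p,x),d(x,q)\}\qquad(x\in M).$$
These are the pairs failing property (Z). Call $(p,q)$ a **bridge** if there is a partition $M=A\sqcup B$ with $p\in A$, $q\in B$ and
$$d(a,b)=d(a,p)+d(p,q)+d(q,b)\qquad(a\in A,\ b\in B).$$
Every bridge is a gap.

**Theorem A (all pairs).** The space $\mathrm{Lip}_0(M,X)$ has the DP if and only if
$$\sup_{g\in U}\Big\|x+\frac{g(p)-g(q)}{d(p,q)}\Big\|=2\tag{1}$$
for every gap $(p,q)$, every $x\in S_X$, and every nonempty relatively weakly open $U\subseteq B_{\mathrm{Lip}_0(M,X)}$.

The space $\mathcal F(M)\widehat\otimes_\pi X$ has the DP if and only if the same condition holds with $X^*$ in place of $X$ and the weak\* topology in place of the weak topology.

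The theorem of [MR] is the case where there are no gaps. Our main result identifies the metric spaces for which the DP of $X$ always suffices.

**Theorem B (metric classification).** There are separable spaces $X_0,Y_0$ with the DP such that, for every $M$, the following are equivalent.

1. Every gap of $M$ is a bridge.
2. $\mathrm{Lip}_0(M,X)$ has the DP whenever $X$ does.
3. $\mathcal F(M)\widehat\otimes_\pi X$ has the DP whenever $X$ does.
4. $\mathrm{Lip}_0(M,X_0)$ has the DP.
5. $\mathcal F(M)\widehat\otimes_\pi Y_0$ has the DP.

Moreover, each of $\mathrm{Lip}_0(M,X)$ and $\mathcal F(M)\widehat\otimes_\pi X$ obeys the following trichotomy.

| Metric space $M$ | Spaces $X$ for which the DP holds |
|---|---|
| no gaps | all spaces |
| has gaps, all of them bridges | exactly the spaces with the DP |
| has a gap that is not a bridge | a nonempty proper subclass of the spaces with the DP |

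**Theorem C (length spaces).** Let $M$ be a length space and $X$ any Banach space.

(a) $\mathrm{Lip}_0(M,X)$ has the $\omega$-perfect DP. That is, for every separable subspace $\mathcal E$ and every nonempty relatively weakly open subset $U$ of the unit ball, there is $h\in U$ with
$$\|F+h\|=\|F\|+1\qquad\text{for all }F\in\mathcal E.$$

(b) $W=\mathcal F(M)\widehat\otimes_\pi X$ has the operator Daugavet property of [RTV]. That is, given $u_1,\dots,u_N\in S_W$, a slice $\Sigma$ of $B_W$ and $\varepsilon>0$, there is $u\in\Sigma$ with the following property. For every $u'\in B_W$ there is an operator $T$ on $W$ with $\|T\|\le1+\varepsilon$, $Tu=u'$ and $\|Tu_i-u_i\|<\varepsilon$ for all $i$.

Both properties are strictly stronger than the DP. No separable space has the first, and Hamad [H1] showed that the DP does not imply even the weak form of the second. Part (a) contains both of the earlier results listed above.

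Section 6 gives explicit examples. One of them shows that the injective analogue of the length-space theorem fails for $\mathcal F(\mathbb T)\widehat\otimes_\varepsilon\mathcal F(\mathbb T)$, where $\mathbb T$ is the geodesic circle.

### Quoted facts

**(F1)** A pair $(p,q)$ is a gap if and only if $m_{pq}$ is a strongly exposed point of $B_{\mathcal F(M)}$ [GPR, Theorem 5.4]. The space $M$ has no gaps if and only if it is a length space [AM].

**(F2)** A space $W$ has the DP if and only if $\sup_{v\in U}\|w+v\|=2$ for every $w\in S_W$ and every nonempty relatively weakly open $U\subseteq B_W$. The DP of $W$ is also equivalent to the same statement in $W^*$ with the weak\* topology [KSSW, Sh].

**(F3)** $C[0,1]$ and $L_\infty[0,1]$ have the DP. The DP passes to finite-codimensional subspaces, to preduals, to $c_0$- and $\ell_1$-sums, and to $\ell_1$- and $\ell_\infty$-summands [KSSW, KMRW].

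We also use that $B_{\mathcal F(M)}$ is the closed convex hull of the molecules. Thus upper bounds for continuous seminorms need only be checked on molecules.

## 2. Two lemmas on molecules

Veeorg [Ve] proved the first lemma with "denting point" in place of "molecule of a gap". We need the stronger form.

**Lemma 1.** Every slice of $B_{\mathcal F(M)}$ contains the molecule of a gap or contains molecules of arbitrarily small length.

*Proof.* Shrinking the slice, write it as $\{\mu:f(\mu)>\beta\}$ with $\|f\|=1$ and $0<\beta<1$. Suppose it contains no molecule of length less than $r>0$. Fix $\gamma\in(\beta,1)$. Choose $\eta>0$ so small that
$$\Phi(x,y)=f(m_{xy})-\eta\, d(x,y)$$
exceeds $\gamma$ at some pair. That pair lies in the complete space $\Omega=\{(x,y):d(x,y)\ge r/2\}$, on which $\Phi$ is continuous and bounded above. Ekeland's variational principle gives $(p,q)\in\Omega$ with $\Phi(p,q)>\gamma$ and
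$$\Phi(x,y)\le\Phi(p,q)+\tfrac\eta4\big(d(x,p)+d(y,q)\big)\qquad((x,y)\in\Omega).\tag{2}$$
Put $D=d(p,q)$ and $a=f(m_{pq})\in(\gamma,1]$. Then $m_{pq}$ is in the slice, so $D\ge r$. We show that $(p,q)$ is a gap.

Let $x\ne p,q$, and put $s=d(p,x)$, $t=d(x,q)$ and $e=s+t-D\ge0$. By symmetry assume $s\le t$, so that $t\ge r/2$. Suppose $e<s/2$. Then $D-t\ge s/2$ and $D-s\ge t/2$. By (2),
$$f(m_{xq})\le a-\eta(D-t)+\eta s/4\le a.$$
If $s\ge r$, then (2) also gives
$$f(m_{px})\le a-\eta(D-s)+\eta t/4\le a-\eta r/4.$$
If $s<r$, then $f(m_{px})\le\beta\le a-(\gamma-\beta)$. With $c=\min\{\eta r/4,\gamma-\beta\}$ we obtain
$$aD=sf(m_{px})+tf(m_{xq})\le a(s+t)-cs.$$
Hence $e\ge ae\ge cs$. In all cases $e\ge\min\{c,1/2\}\,s$. ∎

The second lemma is an operator version of the local flattening idea of [RZ, MR]. It uses logarithmic cut-offs on annuli, in the spirit of Kalton [Ka].

**Lemma 2.** Let $(m_n)$ be molecules whose lengths tend to $0$. After passing to a subsequence, there are operators $S_n$ on $\mathcal F(M)$ such that, for all $\mu\in\mathcal F(M)$ and $x\in M$:

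* (i) $S_nm_n=m_n$;
* (ii) $\|S_n\mu\|+\|\mu-S_n\mu\|\le(1+2/n)\|\mu\|$;
* (iii) $\sum_n\|S_n\mu\|\le4\|\mu\|$;
* (iv) $\|S_n\delta_x\|\le2/n$.

*Proof.* Write $m_n=m_{p_nq_n}$. By completeness we may assume that one of two cases holds:

* $p_n\to a$ for some $a\in M$. Put $a_n=a$ and $\rho=1$.
* $(p_n)$ is $\rho$-separated for some $\rho>0$. Put $a_n=p_n$.

Let $R_n$ be the largest and $r_n$ the smallest nonzero number among $d(a_n,p_n)$ and $d(a_n,q_n)$. Since $R_n\to0$, we may pass to a further subsequence such that, with $r_0=1$,
$$e^nR_n<\min\{1/n,\ \rho/2,\ e^{-(n-1)}r_{n-1}\}.$$
In both cases the annuli $C_n=\{x:e^{-n}r_n<d(x,a_n)<e^nR_n\}$ are pairwise disjoint. Set $v_n(a_n)=0$ and
$$v_n(x)=\max\Big\{0,\ 1-\tfrac1n\operatorname{dist}\big(\log d(x,a_n),[\log r_n,\log R_n]\big)\Big\}\qquad(x\ne a_n).$$
The map $\sigma_n(x)=v_n(x)(\delta_x-\delta_{a_n})$ vanishes off $C_n$ and is bounded by $1/n$.

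Let $x\ne y$ with $d(y,a_n)\le d(x,a_n)$. Then
$$\sigma_n(x)-\sigma_n(y)-v_n(x)(\delta_x-\delta_y)=(v_n(x)-v_n(y))(\delta_y-\delta_{a_n}).$$
The right side vanishes if $y=a_n$. Otherwise its norm is at most
$$\frac{d(y,a_n)}n\log\frac{d(x,a_n)}{d(y,a_n)}\le\frac{d(x,y)}n.$$
So $\sigma_n$ is Lipschitz, and the linearisation $S_n$ of $\sigma_n-\sigma_n(0)$ satisfies
$$\|S_nm_{xy}-v_n(x)m_{xy}\|\le1/n.$$
Since $0\le v_n\le1$, this gives (ii) and $\|S_n\|\le2$. We have $S_nm_{xy}=0$ unless $x$ or $y$ lies in $C_n$, which happens for at most two $n$. This gives (iii). Property (i) holds because $\sigma_n(x)=\delta_x-\delta_{a_n}$ for $x\in\{p_n,q_n\}$. Property (iv) follows from the bound on $\sigma_n$. ∎

## 3. Proof of Theorem A

We treat both statements together. Here and in Section 4, $(E,\tau)$ denotes either $(X,\text{weak})$ or $(X^*,\text{weak}^*)$. The letter $\tau$ also denotes the corresponding topology on $\mathrm{Lip}_0(M,E)$. Let $U$ be a nonempty relatively $\tau$-open subset of $B_{\mathrm{Lip}_0(M,E)}$.

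*Necessity.* Let $m$ be the molecule of a gap, strongly exposed by a norm-one functional $f$, and let $x\in S_E$. Applying (F2) to the operator $f\otimes x$, we find $g_n\in U$ and $\mu_n\in B_{\mathcal F(M)}$ with
$$\|f(\mu_n)x+g_n\mu_n\|\to2,\qquad f(\mu_n)\ge0.$$
Then $f(\mu_n)\to1$, so $\mu_n\to m$ and $\|x+g_nm\|\to2$.

*Sufficiency.* Let $F\in\mathrm{Lip}_0(M,E)$ have norm one and let $0<\varepsilon<1$. Choose $e^*\in S_{E^*}$ with $\|e^*F\|>1-\varepsilon$, and apply Lemma 1 to the slice $\{\mu:e^*F\mu>1-\varepsilon\}$.

If the slice contains the molecule $m$ of a gap, apply (1) with $x=Fm/\|Fm\|$. This gives $\sup_{g\in U}\|F+g\|\ge2-\varepsilon$.

Otherwise the slice contains molecules $m_n$ with operators $S_n$ as in Lemma 2. Fix $g\in U$ and put
$$g_n=\frac{g(I-S_n)+FS_n}{1+2/n}.$$
By (ii), $\|g_n\|\le1$. By (iii), every finite sum $\sum\pm(F-g)S_n$ has norm at most $8$. Hence $(F-g)S_n\to0$ weakly, and $g_n\in U$ for large $n$. By (i),
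$$\|F+g_n\|\ge\Big(1+\frac1{1+2/n}\Big)\|Fm_n\|.$$
Therefore $\sup_{g\in U}\|F+g\|\ge2-2\varepsilon$. Now (F2) completes the proof. ∎

## 4. Proof of Theorem B

A unit vector $z$ in a Banach space $Z$ *spans an $L$-summand* if there is $\varphi\in Z^*$ with $\varphi(z)=1$ and
$$\|w\|=|\varphi(w)|+\|w-\varphi(w)z\|\qquad(w\in Z).\tag{3}$$

**Lemma 3.** The molecule $m_{pq}$ spans an $L$-summand if and only if $(p,q)$ is a bridge.

*Proof.* Put $D=d(p,q)$. For a bridge, take $\varphi=D\mathbf 1_A$, up to an additive constant. If $a\in A$ and $b\in B$, then
$$\delta_a-\delta_b=Dm_{pq}+(\delta_a-\delta_p)+(\delta_q-\delta_b).$$
So the right side of (3) is at most $1$ at $\pm m_{ab}$. It equals $1$ at molecules within $A$ or within $B$. This proves "$\ge$" in (3), and "$\le$" is the triangle inequality.

Conversely, assume (3) for $z=m_{pq}$. For $x\in M$ put $t=t(x)=(\varphi(x)-\varphi(q))/D$ and $\xi=\delta_x-t\delta_p-(1-t)\delta_q$. Applying (3) to $\delta_x-\delta_q$ and $\delta_x-\delta_p$ gives
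$$d(x,q)=|t|D+\|\xi\|,\qquad d(x,p)=|1-t|D+\|\xi\|.$$
Testing $\xi$ against $\operatorname{dist}(\cdot,\{p,q\})$ gives $\|\xi\|\ge\min\{d(x,p),d(x,q)\}$. Hence $t\in\{0,1\}$.

Let $A=\{t=1\}$ and $B=\{t=0\}$. For $a\in A$ and $b\in B$, (3) and the transportation formula for the norm give
$$d(a,b)-D=\|\delta_a+\delta_q-\delta_p-\delta_b\|=\min\{d(a,p)+d(q,b),\ d(a,b)+D\}.$$
The minimum must be the first entry, so $(p,q)$ is a bridge. ∎

We next show that, in any Banach space, a strongly exposed point that does not span an $L$-summand obstructs inheritance of the DP.

**Lemma 4.** Let $z\in S_Z$ be strongly exposed by $f_0\in S_{Z^*}$, and suppose that $z$ does not span an $L$-summand. Then $z$ lies in the closed linear span of
$$\mathcal W=\{w\in S_Z:\ f(w)=1\text{ for some }f\in S_{Z^*}\text{ with }\max_\pm\|f_0\pm f\|<2\}.$$

*Proof.* Otherwise there is $\varphi\in Z^*$ vanishing on $\mathcal W$ with $\varphi(z)=1$. By strong exposure, every $f\in S_{Z^*}$ with $|f(z)|<1$ satisfies $\|f_0\pm f\|<2$. So a norm-attaining $f$ with $|f(z)|<\|f\|$ attains its norm on $\mathcal W\subseteq\ker\varphi$.

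By the Bishop–Phelps theorem, $\|f\|=\|f|_{\ker\varphi}\|$ on the whole open set $\{f:|f(z)|<\|f\|\}$. Thus
$$\|f\|=\max\{|f(z)|,\|f|_{\ker\varphi}\|\}\qquad(f\in Z^*).$$
By duality $Z=\mathbb Rz\oplus_1\ker\varphi$, a contradiction. ∎

### The test spaces

For $k\ge1$, let $v_1,\dots,v_n$ be the vertices of the symmetric polytope
$$\Pi_k=\{(t_0,\dots,t_k)\in[-1,1]^{k+1}:\ |t_0|+|t_i|\le2-1/k\ \text{ for }1\le i\le k\}.$$
Choose disjoint nondegenerate closed intervals $I_1,\dots,I_n\subseteq[0,1]$. Let $\lambda_j$ be normalised Lebesgue measure on $I_j$, and let $\Lambda=\operatorname{span}\{\lambda_j\}\subseteq L_1[0,1]$. Define $Q:\Lambda\to\mathbb R^{k+1}$ by $Q\lambda_j=v_j$, so that $Q(B_\Lambda)=\Pi_k$. With $K=\ker Q$, put
$$X_k=L_1[0,1]/K,\qquad Y_k=\Big\{h\in C[0,1]:\int h\,d\kappa=0\text{ for all }\kappa\in K\Big\}.$$
Both spaces have the DP by (F3), because $X_k^*$ and $Y_k$ have finite codimension in $L_\infty$ and $C[0,1]$, respectively. The dual $Y_k^*$ is the space of measures modulo $K$, and it contains $X_k$ isometrically.

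**Proposition 5.** Suppose $B_Z$ has a strongly exposed point $z$ that does not span an $L$-summand. Then, for some $k$, neither $L(Z,X_k)$ nor $Z\widehat\otimes_\pi Y_k$ has the DP.

*Proof.* Let $f_0\in S_{Z^*}$ strongly expose $z$. Lemma 4 gives $w_i\in S_Z$, $f_i\in S_{Z^*}$ and $a_i\in\mathbb R$, for $1\le i\le k$, such that
$$f_i(w_i)=1,\qquad\|f_0\pm f_i\|\le2-1/k,\qquad\Big\|z-\sum_{i=1}^ka_iw_i\Big\|\le\frac14.$$
To obtain the middle bound, we increase $k$ by repeating terms with coefficient zero.

The map $w\mapsto(f_0(w),\dots,f_k(w))$ sends $B_Z$ into $\Pi_k$. Identifying $\mathbb R^{k+1}$ with $\Lambda/K$ through $Q$, we obtain a contraction $G:Z\to\Lambda/K\subseteq X_k$.

Choose disjointly supported continuous functions $\psi_j:[0,1]\to[0,1]$ with $\psi_j=1$ on $I_j$, and define
$$(h_0(s),\dots,h_k(s))=\sum_j\psi_j(s)v_j\in\Pi_k.$$
For $\lambda\in\Lambda$ we have $\int h_i\,d\lambda=(Q\lambda)_i$. Hence $h_i\in B_{Y_k}$ and $\langle Gw,h_i\rangle=f_i(w)$. In particular $\|Gz\|=1$.

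**Claim.** If a net of contractions $G_\alpha:Z\to Y_k^*$ converges weak\* to $G$, then $\limsup\|G_\alpha z-Gz\|\le1/2$.

Let $O=\{s:|h_0(s)|>1-\frac1{2k}\}$. On $O$ we have $|h_i|\le1-\frac1{2k}$ for $i\ge1$. Each $I_j$ lies in $O$ or is disjoint from it, so restriction to $O$ maps $\Lambda$ into $\Lambda$.

Since $K$ is finite-dimensional, every coset has a representative of the same norm. Represent $G_\alpha z$ and $G_\alpha w_i$ by measures $\nu_0^\alpha$ and $\nu_i^\alpha$ of norm at most $1$. Represent $G_\alpha(z-\sum a_iw_i)$ by a measure $\sigma^\alpha$ of norm at most $1/4$. For $0\le i\le k$ we have $\int h_i\,d\nu_i^\alpha\to1$. Therefore
$$|\nu_0^\alpha|(O^c)\to0,\qquad|\nu_i^\alpha|(O)\to0\quad(i\ge1).$$
The measure $\kappa^\alpha=\nu_0^\alpha-\sum_{i\ge1}a_i\nu_i^\alpha-\sigma^\alpha$ belongs to $K$. So $\kappa^\alpha|_O\in\Lambda$, and
$$\|\nu_0^\alpha-\kappa^\alpha|_O\|\le|\nu_0^\alpha|(O^c)+\sum_{i\ge1}|a_i|\,|\nu_i^\alpha|(O)+\frac14.$$
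The classes $e_\alpha=[\kappa^\alpha|_O]$ thus form a bounded net in the finite-dimensional space $\Lambda/K$, with $\limsup\|G_\alpha z-e_\alpha\|\le1/4$. By weak\* lower semicontinuity of the norm, every cluster point $e$ of $(e_\alpha)$ satisfies $\|Gz-e\|\le1/4$. The claim follows by compactness.

By the claim, $G$ has a relatively weak\* open neighbourhood $U$ in $B_{L(Z,Y_k^*)}$ such that
$$\|G'z-Gz\|\le1\qquad(G'\in U).$$
The set $U\cap L(Z,X_k)$ is nonempty and relatively weakly open in $B_{L(Z,X_k)}$. The necessity argument of Section 3 used only strong exposure, so it applies to $Z$ and $z$ with $x=-Gz$. If either space had the DP, it would give $\sup_{G'\in U}\|G'z-Gz\|=2$, a contradiction. ∎

### Completion of the proof

Let $X_0=(\bigoplus_{k\ge1}X_k)_{c_0}$ and $Y_0=(\bigoplus_{k\ge1}Y_k)_{\ell_1}$. These spaces are separable and have the DP. Thus condition 2 implies condition 4, and condition 3 implies condition 5.

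Suppose some gap is not a bridge. By (F1), Lemma 3 and Proposition 5, there is $k$ for which $\mathrm{Lip}_0(M,X_k)$ and $\mathcal F(M)\widehat\otimes_\pi Y_k$ fail the DP. The first is an $\ell_\infty$-summand of $\mathrm{Lip}_0(M,X_0)$. The second is an $\ell_1$-summand of $\mathcal F(M)\widehat\otimes_\pi Y_0$. So conditions 4 and 5 both fail.

Suppose now that every gap is a bridge and that $X$ has the DP. Let $m$ be the molecule of a gap, with $\varphi$ as in (3). Let $U$ be as in Section 3, and fix $g\in U$. For $v\in B_E$ define
$$g_v\mu=g(\mu-\varphi(\mu)m)+\varphi(\mu)v.$$
Then $\|g_v\|\le1$ and $g_vm=v$. The map $v\mapsto g_v$ is $\tau$-continuous and sends $gm$ to $g$. Hence $\{v\in B_E:g_v\in U\}$ is nonempty and relatively $\tau$-open. Applying (F2) to $X$ gives (1), and Theorem A yields conditions 2 and 3.

It remains to verify the table. The first row follows from Theorem A.

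Suppose $M$ has a gap, with molecule $m$, and one of the two spaces has the DP. Let $V\subseteq B_E$ be nonempty and relatively $\tau$-open. The set $\{g:\|g\|\le1,\ gm\in V\}$ is relatively $\tau$-open. It contains $f\otimes v$ whenever $v\in V$ and $f$ norms $m$. So (1) and (F2) show that $X$ has the DP. Together with the equivalences above, this gives the other two rows, except for nonemptiness in the last.

For that, note that $\mathcal F(M)\widehat\otimes_\pi L_1[0,1]=\mathcal F([0,1])\widehat\otimes_\pi\mathcal F(M)$ has dual $\mathrm{Lip}_0(M,L_\infty[0,1])=\mathrm{Lip}_0([0,1],\mathrm{Lip}_0(M))$. Both have the DP by the first row. ∎

The following corollary extends the Hilbert-space theorem of [RZ] to nonconvex sets.

**Corollary 6.** A closed subset $M$ of a Hilbert space satisfies the equivalent conditions of Theorem B if and only if it is convex or lies on a line.

*Proof.* Such a set is a length space exactly when it is convex [RZ]. If it has a bridge $(p,q)$, equality in the triangle inequality puts every point on the line through $p$ and $q$. In a subset of a line, no point lies strictly between the two points of a gap, so every gap is a bridge. ∎

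## 5. Proof of Theorem C

By (F1) and Lemma 1, every slice of $B_{\mathcal F(M)}$ contains arbitrarily short molecules.

**(a)** We may assume $\mathcal E\ne\{0\}$. Let $\mathcal D$ be a countable dense subset of $S_{\mathcal E}$. Partition $\mathbb N$ into infinite sets $N_1,N_2,\dots$. Choose $(F_k)_{k\ge1}$ in $\mathcal D$ so that each element of $\mathcal D$ occurs infinitely often along each $N_i$.

Fix $g\in U$, and take $\varepsilon\in(0,1)$ such that every contraction within distance $\varepsilon$ of $g$ lies in $U$. Put $\varepsilon_k=2^{-k}\varepsilon$.

We choose inductively molecules $m_k$, operators $S_k$ and numbers $\theta_k\in(1-\varepsilon_k,1]$. Writing $T_k=\theta_k(I-S_k)$ and $V_k=\theta_kS_k$, we require:

* $\|F_km_k\|>1-\varepsilon_k$ and $S_km_k=m_k$;
* $\|T_k\mu\|+\|V_k\mu\|\le\|\mu\|$ for all $\mu$;
* $\|S_k\delta_x\|\le\varepsilon_k$ for all $x\in M$;
* $\|T_km_j-m_j\|\le\varepsilon_k$ for $j<k$.

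At step $k$, apply Lemma 2 inside a slice on which $\|F_k\mu\|>1-\varepsilon_k$. Take a term with sufficiently large index $n$, and set $\theta_k=(1+2/n)^{-1}$.

Each $T_k$ is a contraction, and $\sum_k\|T_k\delta_x-\delta_x\|<\infty$ for every $x$. So the strong limits
$$P_k=\lim_{n\to\infty}T_{k+1}T_{k+2}\cdots T_n\qquad(k\ge0)$$
exist and are contractions. Telescoping gives $\|P_k\mu-\mu\|\le\sum_{n>k}\|T_n\mu-\mu\|$. Hence $P_k\to I$ strongly, and $\|P_km_k-m_k\|\le\varepsilon_k$.

Set $A_0=P_0$ and $A_k=V_kP_k$ for $k\ge1$. Since $P_{k-1}=T_kP_k$,
$$\|P_{k-1}\mu\|+\|A_k\mu\|\le\|P_k\mu\|,\qquad P_{k-1}+A_k=\theta_kP_k.$$
Summing these relations gives
$$\sum_{k\ge0}\|A_k\mu\|\le\|\mu\|,\qquad\Big\|I-\sum_{k\ge0}A_k\Big\|\le\sum_{k\ge1}(1-\theta_k)<\varepsilon,\tag{4}$$
where operator series converge strongly. Also $\|A_km_k-m_k\|\le2\varepsilon_k$. By (4), it follows that $\sum_{j\ne k}\|A_jm_k\|\le2\varepsilon_k$.

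By (4), the operator $g_0=g\sum_{k\ge0}A_k$ lies in $U$. Define
$$h_i=\sum_{k\in N_i}F_kA_k+\sum_{k\ge0,\ k\notin N_i}gA_k=g_0+\sum_{k\in N_i}(F_k-g)A_k.$$
Again by (4), $\|h_i\|\le1$, and every finite sum $\sum_i\pm(h_i-g_0)$ has norm at most $2$. Hence $h_i\to g_0$ weakly. Fix $i$ such that $h=h_i\in U$.

For $k\in N_i$ we have $\|hm_k-F_km_k\|\le4\varepsilon_k$, and so $\|F_k+h\|\ge2-6\varepsilon_k$. Each $F\in\mathcal D$ occurs infinitely often along $N_i$, so $\|F+h\|=2$. By density this holds on all of $S_{\mathcal E}$. Finally, $\|F+h\|=2$ for two vectors in the unit ball implies $\|tF+h\|=t+1$ for all $t\ge0$.

**(b)** The slice $\Sigma$ contains an elementary tensor $\mu_0\otimes x$ with $\|\mu_0\|\le1$ and $\|x\|=1$. The set $\{\mu\in B_{\mathcal F(M)}:\mu\otimes x\in\Sigma\}$ then contains a slice. Choose molecules $m_n$ in it, with operators $S_n$ as in Lemma 2.

The operators $\widetilde S_n=S_n\otimes I_X$ satisfy (ii) and (iii) on elementary tensors, and hence on $W$. Let $\Psi_n\in S_{W^*}$ norm $m_n\otimes x$. For $u'\in B_W$ put
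$$Tw=w-\widetilde S_nw+\Psi_n(\widetilde S_nw)\,u'.$$
Then $\|T\|\le1+2/n$, $T(m_n\otimes x)=u'$, and $\|Tu_i-u_i\|\le2\|\widetilde S_nu_i\|$. The last bound tends to $0$ and does not depend on $u'$. Take $u=m_n\otimes x$ with $n$ large. ∎

## 6. Two explicit examples

Let $\Delta=\{1,2,3\}^{\mathbb N}$ carry the uniform product measure $\lambda$. Let $\Delta_i$ be the clopen set where the first coordinate is $i$, and let $\lambda_i=3\lambda|_{\Delta_i}$. Put
$$H=\Big\{h\in C(\Delta):\int h\,d\lambda=0\Big\},\qquad L=L_1(\lambda)/\mathbb R\mathbf 1\subseteq H^*.$$
Both spaces have the DP, by the argument used for $Y_k$ and $X_k$. Also $L$ is isometric to $\mathcal F(\mathbb T)$, where $\mathbb T$ is the circle with its arc-length metric. Let $y_i\in H$ equal $1$ on $\Delta_i$ and $-1/2$ elsewhere.

**Lemma 7.** Suppose $\gamma_1,\gamma_2,\gamma_3\in B_{H^*}$ have sum zero and $\gamma_i(y_i)\ge1-\eta$ for all $i$. Then $\|\gamma_i-[\lambda_i]\|\le13\eta$ for all $i$.

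*Proof.* Represent $\gamma_i$ by a measure $\nu_i$ of norm at most $1$. Then $|\nu_i|(\Delta\setminus\Delta_i)\le2\eta$, and $\sum\nu_i=c\sum\lambda_i$ for some $c\in\mathbb R$. Restricting this identity to $\Delta_i$ gives $\|\nu_i-c\lambda_i\|\le6\eta$. Testing against $y_i$ then gives $|c-1|\le7\eta$. ∎

**Example 8 (three points).** Let $M$ be the equilateral three-point space, with cyclically oriented molecules $m_1,m_2,m_3$, so that $m_1+m_2+m_3=0$. The contraction $m_i\mapsto[\lambda_i]$ norms $u=\frac13\sum m_i\otimes y_i$. By Lemma 7, the weak\* slices defined by $u$ have diameters tending to $0$. By Šmulyan's lemma, the norm of $\mathcal F(M)\widehat\otimes_\pi H$ is Fréchet differentiable at $u$. So this space is not even octahedral.

Hamad [H2] recently answered Werner's question on tensor products of two spaces with the DP in the negative, using inductively constructed spaces. The classical spaces $H$ and $L$ are counterexamples as well.

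**Proposition 9.** Neither $\mathcal F(\mathbb T)\widehat\otimes_\varepsilon\mathcal F(\mathbb T)$ nor $H\widehat\otimes_\pi H$ has the DP.

*Proof.* Let $P$ be the conditional expectation for the partition $(\Delta_i)$. Then $P(B_H)$ is the hexagon with vertices $\pm e_i$, where
$$e_1=(0,1,-1),\qquad e_2=(-1,0,1),\qquad e_3=(1,-1,0).$$
Define a bilinear form on $H$ by $G(f,h)=G(Pf,h)$ and $G(e_i,h)=\lambda_i(h)$. It is antisymmetric, has norm one, and belongs to $L\otimes L$. The space $L\widehat\otimes_\varepsilon L$ embeds isometrically in the bilinear forms on $H$.

Suppose either space has the DP. By (F2), there are a net of contractive forms $B_\alpha\to G$ pointwise and functions $f_\alpha,h_\alpha\in B_H$ such that
$$G(f_\alpha,h_\alpha)\to-1,\qquad B_\alpha(f_\alpha,h_\alpha)\to1.$$
We drop the index $\alpha$. Apply Lemma 7 to the triples $(B(e_i,\cdot))_i$ and $(-B(\cdot,e_i))_i$. It shows that $B-G\to0$ in norm on $P(H)\times H$ and on $H\times P(H)$. Put $f^i=(f-Pf)\mathbf 1_{\Delta_i}$ and $h^j=(h-Ph)\mathbf 1_{\Delta_j}$. Then
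$$\sum_{i,j}B(f^i,h^j)\to2.$$
We obtain a contradiction by showing that every term tends to $0$ along a subnet.

If $w\in B_H$ is a net with $|\lambda_i(w)|\to1$, then
$$B(f^i,w-Pw)\to0.\tag{5}$$
Indeed, $e_i\pm f^i/2\in B_H$ and $|B(e_i,w)|\to1$, so $B(f^i,w)\to0$. Also $B(f^i,Pw)\to0$, since $Pf^i=0$.

For $i\ne j$, apply (5) to $w=y_i+h^j/4$. This gives $B(f^i,h^j)\to0$.

For the diagonal terms, pass to a subnet with $Pf\to a$ and $Ph\to b$. Then $G(a,b)=-1$, so $a$ lies on the boundary of the hexagon. If $a$ is interior to an edge, two coordinates of $b$ have modulus one, so $b$ is a vertex. Thus one of $a,b$ equals some $\pm e_l$, and the $l$-th coordinate of the other has modulus one. It follows that, for each $i$, either $|a_i|=1$ or $|b_i|=1$.

If $|b_i|=1$, apply (5) to $w=\lambda_i(h)y_i+h^i\in B_H$, which gives $B(f^i,h^i)\to0$. If $|a_i|=1$, use the same argument with the two variables exchanged. ∎
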